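# Variable-length resolvability by exact generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagi and Han proved that the variable-length resolvability of a general source equals its smooth entropy rate. They also treated channels, divergence and second-order rates. Their proof constructs an approximate generator and estimates its error in each setting. We show that the generator can be made exact: every discrete distribution $Q$ is the image of a variable-length uniform random number of expected length at most $H(Q)+1$. The construction iterates the Jefferson–D'Hondt apportionment rule. The resolvability formulas then follow from one short argument that uses no property of the approximation measure.

## 1. Introduction

### The theorem

Fix an integer $K\ge2$. Logarithms and entropies are in base $K$, and alphabets are finite or countably infinite. Write $d(P,Q)=\frac12\sum_x|P(x)-Q(x)|$ for variational distance and $D(Q\|P)$ for divergence.

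A *variable-length uniform random number* is a random finite word $U$ over $\{1,\dots,K\}$ that, given its length $L=m$, is uniform on all $K^m$ words of that length. The law of $L$ on $\{0,1,2,\dots\}$ is arbitrary. A *generator* is such a word together with a deterministic map $\varphi$. Its *output law* is the law of $\varphi(U)$.

A *general source* $\mathbf X$ is an arbitrary sequence of distributions $P_n$ on $\mathcal X^n$. Its resolvability $S_{\rm v}(\delta|\mathbf X)$ is the infimum of $\limsup_n \frac1n\mathbb E L_n$ over sequences of generators whose output laws $Q_n$ satisfy $\limsup_n d(P_n,Q_n)\le\delta$. The *smooth entropy* is
$$H_{[\eta]}(P)=\inf\{H(Q): d(P,Q)\le\eta\}.$$

The main theorem of Yagi and Han [1, Theorem 5] states that, for every general source and every $\delta\in[0,1)$,
$$S_{\rm v}(\delta|\mathbf X)=\lim_{\gamma\downarrow0}\limsup_{n\to\infty}\frac1n H_{[\delta+\gamma]}(P_n). \tag{1}$$
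Their Theorems 6–10 give the analogous formulas for divergence, general channels and second-order rates.

### Previous work

Han and Verdú [3] introduced fixed-length and mean resolvability. The only previous proof of (1) known to me is that of [1], whose method is reused in [2]. Its converse is a standard entropy bound. Its direct part uses information-spectrum slicing:

1. Choose a distribution of nearly minimal entropy and truncate it.
2. Slice the remaining points by self-information.
3. Give each slice $n\gamma$ spare digits, round its probabilities, and distribute the leftover words.
4. Estimate the resulting length and the resulting error.

For divergence, [1] uses a second, renormalized construction with its own error estimate. Channels require further estimates, and second-order rates require different parameters.

Knuth and Yao [4] showed that exact generation from fair coin tosses takes at most the entropy in bits plus two tosses on average. According to [1], Tomita, Uyematsu and Matsumoto obtained the formula in (1) for that coin-tossing model. These results do not directly give (1). A stopped coin sequence of length $m$ is uniform only on the leaves at depth $m$ of the stopping tree, whereas a generator must use all $K^m$ words.

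### What is new

**Theorem 1 (exact generation).** *Every distribution $Q$ on a countable set is the output law of a generator with*
$$\mathbb E L\le H(Q)+1.$$

To my knowledge, this theorem and the resulting proof of (1) are new. There is no truncation, slicing or error estimate. Because the generator is exact, one proof covers Theorems 5–10 of [1] and extends them to arbitrary approximation measures.

The idea of working through the lengths in order, leaving a remainder of at most $K^{-m}$ at each point, comes from Knuth and Yao. They fix the probability of a word of length $m$ and choose how many words to use. Here the number of words is fixed, and we choose their common probability. This is the problem solved by the Jefferson–D'Hondt rule [5]. Viewing that rule as a split into an exactly proportional part and a residual follows Medzihorsky [6]. The converse below is essentially that of [1].

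Sections 2 and 3 contain the complete proof. They use only basic properties of entropy and the inequalities of Jensen and Gibbs.

## 2. Proof of Theorem 1

**One apportionment.** Let $r\ge0$ be a summable function on the alphabet, and let $N\ge1$ be an integer. We claim that there are a number $t\ge0$ and integers $k(x)\ge0$ such that
$$\sum_x k(x)=N,\qquad 0\le r(x)-t\,k(x)\le t\quad\text{for all }x. \tag{2}$$

If $r\equiv0$, take $t=0$ and any $k$ with sum $N$. Otherwise, select the $N$ largest entries of the array whose row $x$ is
$$r(x),\quad r(x)/2,\quad r(x)/3,\quad\dots,$$
breaking ties arbitrarily. This is possible because infinitely many entries are positive and only finitely many exceed any given $\varepsilon>0$.

Let $t$ be the smallest selected entry. The entries selected in row $x$ form an initial segment; let $k(x)$ be its length. Selected entries are at least $t$, so $r(x)\ge t\,k(x)$. Unselected entries are at most $t$, so $r(x)\le t\,(k(x)+1)$. This proves (2).

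**The generator.** Put $r_0=Q$. For $m=0,1,2,\dots$, apply (2) to $r_m$ with $N=K^m$, obtaining $t_m$ and $k_m$, and put
$$r_{m+1}=r_m-t_mk_m,\qquad\text{so that}\qquad 0\le r_{m+1}(x)\le t_m.$$
Round $m$ removes total mass $K^mt_m$, which is at most $1$. Hence $r_{m+1}(x)\le K^{-m}\to0$, and so
$$Q(x)=\sum_{m\ge0}t_mk_m(x),\qquad \sum_{m\ge0}K^mt_m=1, \tag{3}$$
where the second identity is the first summed over $x$.

Give every word of length $m$ probability $t_m$, and let $\varphi$ send exactly $k_m(x)$ of these words to $x$. By (3), this is a generator and $X=\varphi(U)$ has law $Q$.

**The length.** By construction,
$$\Pr\{X=x,\ L>m\}=r_{m+1}(x)\le t_m.$$
Since $K^L=1+(K-1)\sum_{m\ge0}K^m\mathbf 1\{L>m\}$, it follows from (3) that
$$\mathbb E\big[K^L\,\mathbf 1\{X=x\}\big]\le Q(x)+(K-1)\sum_{m\ge0}K^mt_m\le K.$$
For $Q(x)>0$, Jensen's inequality now gives
$$\mathbb E[L\mid X=x]\le\log\mathbb E[K^L\mid X=x]\le1+\log\frac1{Q(x)}.$$
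Averaging over $x$ proves the theorem. ∎

**Example.** Let $K=2$ and $Q=(0.4,\,0.3,\,0.2,\,0.1)$.

| $m$ | $t_m$ | $k_m$ | $r_{m+1}$ |
|---|---|---|---|
| 0 | 0.4 | (1, 0, 0, 0) | (0, 0.3, 0.2, 0.1) |
| 1 | 0.2 | (0, 1, 1, 0) | (0, 0.1, 0, 0.1) |
| 2 | 0.05 | (0, 2, 0, 2) | (0, 0, 0, 0) |

## 3. The resolvability formulas

For each $n$, let $\Delta_n$ be **any** function from the distributions on $\mathcal X^n$ to $[0,\infty]$. Fix $\delta\ge0$, and call a sequence $(Q_n)$ *admissible* if $\limsup_n\Delta_n(Q_n)\le\delta$. With the convention $\inf\emptyset=\infty$, put
$$h_n(\eta)=\inf\{H(Q):\Delta_n(Q)\le\eta\}.$$

For first-order rates take $(a_n,b_n)=(0,n)$. For second-order rates around $R\ge0$ take $(a_n,b_n)=(nR,\sqrt n)$. In either case write
$$\operatorname{rate}(z_n)=\limsup_{n\to\infty}\frac{z_n-a_n}{b_n}.$$

Define three quantities in $[-\infty,\infty]$:

- The *variable-length resolvability* $S$ is the infimum of $\operatorname{rate}(\mathbb EL_n)$ over sequences of generators with admissible output laws.
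- The *mean resolvability* $\overline S$ is the infimum of $\operatorname{rate}(H(Q_n))$ over admissible sequences.
- The *smooth entropy rate* is $F=\lim_{\gamma\downarrow0}\operatorname{rate}(h_n(\delta+\gamma))$. Since each $h_n$ is nonincreasing, this limit is the supremum over $\gamma>0$.

**Theorem 2.** $S=\overline S=F$.

*Proof.* **$S\le\overline S$.** Given an admissible sequence, generate each $Q_n$ exactly by Theorem 1. The additive $1$ does not affect the rate.

**$\overline S\le S$.** The numbers $1/((m+1)(m+2))$, $m\ge0$, sum to $1$. The inequalities of Gibbs and Jensen therefore give
$$H(L)\le\mathbb E\log\big((L+1)(L+2)\big)\le2\log(\mathbb EL+2).$$
So every generator with output law $Q$ satisfies
$$H(Q)\le H(U)=\mathbb EL+H(L)\le\mathbb EL+2\log(\mathbb EL+2). \tag{4}$$
If $\operatorname{rate}(\mathbb EL_n)<\infty$, then $\mathbb EL_n=O(n)$, and the last term in (4) is $O(\log n)=o(b_n)$. Hence $\operatorname{rate}(H(Q_n))\le\operatorname{rate}(\mathbb EL_n)$.

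**$F\le\overline S$.** If $(Q_n)$ is admissible and $\gamma>0$, then $h_n(\delta+\gamma)\le H(Q_n)$ for all large $n$. Take rates and let $\gamma\downarrow0$.

**$\overline S\le F$.** We may assume $F<\infty$. Fix a real number $c>F$ and put
$$\mathcal C_n=\{Q:H(Q)\le a_n+cb_n\},\qquad \varepsilon_n=\inf_{Q\in\mathcal C_n}\Delta_n(Q).$$
For each $\gamma>0$ and all large $n$ we have $h_n(\delta+\gamma)<a_n+cb_n$, and hence $\varepsilon_n\le\delta+\gamma$. Thus $\limsup_n\varepsilon_n\le\delta$.

For large $n$, choose $Q_n\in\mathcal C_n$ with $\Delta_n(Q_n)\le\varepsilon_n+1/n$. Choose the finitely many other $Q_n$ arbitrarily. This sequence is admissible and $\operatorname{rate}(H(Q_n))\le c$. So $\overline S\le c$ for every $c>F$. ∎

Taking $\Delta_n(Q)=d(P_n,Q)$ and $(a_n,b_n)=(0,n)$ gives exactly (1).

The other theorems are also special cases. For an arbitrary channel $W^n$, let $QW^n$ denote the output law produced by the input law $Q$.

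| Choice of $\Delta_n(Q)$ | First order in [1] | Second order in [1] |
|---|---|---|
| $d(P_n,Q)$ | Theorem 5 | Theorem 9, source case |
| $D(Q\,\Vert\,P_n)$ | Theorem 6 | Theorem 10, source case |
| $d(P_nW^n,QW^n)$ | Theorem 7 | Theorem 9 |
| $D(QW^n\,\Vert\,P_nW^n)$ | Theorem 8 | Theorem 10 |

The equality $S=\overline S$ gives the mean-resolvability statements in Theorems 7 and 8. Their worst-input statements follow by taking the supremum over sources. No stationarity, finite alphabet or finite entropy has been assumed.

## 4. The alternative formulas for δ = 0

This section is not needed for (1) or Theorem 2. It recovers Theorems 3 and 4 and Corollary 2 of [1].

Write $\imath(x)=\log(1/P(x))$ on the support of $P$. Sums involving $\imath$ are restricted to that support. Define
$$G_{[\eta]}(P)=\inf_{A:\,P(A)\ge1-\eta}\ \sum_{x\in A}P(x)\imath(x).$$
The following comparison is known up to the constant. It is derived in [1, Appendix D] from a majorization theorem, and we give a direct proof.

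**Proposition 3.** *For $0<\eta<1$, we have $|G_{[\eta]}(P)-H_{[\eta]}(P)|\le2\log e$.*

*Proof.* We use the bound $s\log(1/s)\le\log e$ for $0\le s\le1$.

Suppose $P(A)\ge1-\eta$. If $A^c$ is nonempty, move all its mass to one of its points. The resulting law is within distance $\eta$ of $P$ and has entropy at most $\sum_AP\imath+\log e$. Thus $H_{[\eta]}(P)\le G_{[\eta]}(P)+\log e$.

Conversely, suppose $d(P,Q)\le\eta$. Then $\mu=\min(P,Q)$ has total mass at least $1-\eta$. Since $s\log(e/s)$ increases on $[0,1]$,
$$\sum\mu\,\imath\le\sum\mu\log\frac e\mu\le H(Q)+\log e.$$
List the points as $x_1,x_2,\dots$ in order of decreasing $P$. Choose $j$ so that $B=\{x_1,\dots,x_{j-1}\}$ satisfies $P(B)<1-\eta\le P(B)+P(x_j)$. With $\tau=\imath(x_j)$,
$$\sum_B(P-\mu)\,\imath\le\tau\big(P(B)-\mu(B)\big)\le\tau\,\mu(B^c)\le\sum_{B^c}\mu\,\imath .$$
Hence $\sum_BP\imath\le\sum\mu\,\imath\le H(Q)+\log e$. The finite set $A=B\cup\{x_j\}$ shows that $G_{[\eta]}(P)$ is finite and at most $H(Q)+2\log e$. ∎

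By Theorem 2 and Proposition 3, the variable-length and mean source resolvabilities under variational distance both equal
$$\lim_{\gamma\downarrow0}\limsup_{n\to\infty}\frac1nG_{[\delta+\gamma]}(P_n)\qquad(0\le\delta<1).$$
The case $\delta=0$ is Theorems 3 and 4 of [1].

Finally, at $\delta=0$ the first-order source resolvability is the same under divergence as under variational distance [1, Corollary 2]. We include the argument of [1]. Put $H^D_{[\eta]}(P)=\inf\{H(Q):D(Q\|P)\le\eta\}$. For $0<\eta<1$,
$$H_{[\eta]}(P)\le H^D_{[2\eta^2\log e]}(P),\qquad H^D_{[-\log(1-\eta)]}(P)\le\frac{G_{[\eta]}(P)}{1-\eta}.$$
The first bound follows from Pinsker's inequality, $D(Q\|P)\ge2(\log e)\,d(P,Q)^2$. For the second, take $Q=P(\cdot\mid A)$, which has $D(Q\|P)=-\log P(A)$ and $H(Q)\le P(A)^{-1}\sum_AP\imath$. Apply both bounds to $P_n$, take first-order rates, and let $\eta\downarrow0$. Theorem 2 and Proposition 3 then give the claim.

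## 5. Remarks

**A one-shot form.** Let $\mathcal C$ be any family of distributions with $h=\inf_{Q\in\mathcal C}H(Q)<\infty$. Let $\ell$ be the infimum of $\mathbb EL$ over generators with output law in $\mathcal C$. Then
$$h-2\log(h+2)\le\ell\le h+1.$$
The upper bound is Theorem 1. For the lower bound, only generators with $\mathbb EL\le h$ need checking, and for these it follows from (4).

**The constant in Theorem 1.** No constant smaller than $1$ works for all $K$. Let $Q$ be uniform on $N$ points. The empty word is mapped to a single point, so any exact generator has $\Pr\{L=0\}\le1/N$ and hence $\mathbb EL\ge1-1/N$. Meanwhile $H(Q)=\log_KN\to0$ as $K\to\infty$, and $N$ is arbitrary.
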